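# Online Boosting Is Minimax-optimal on Every Design, in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider adversarial online regression against the convex hull of $N$ weak classes, each described by at most $K$ quadratic constraints. Arbitrary dictionaries, trees with trainable leaves and discretized Hölder balls have this form. We give a deterministic polynomial-time boosting algorithm that is near-optimal on every sequence of inputs. Up to an additive constant, its square-loss regret is within a factor $O(\log 2N\cdot\log 2K)$ of the minimax regret of a learner who knows that sequence in advance. The upper bound extends to Lipschitz exp-concave losses, and a power of $\log N$ is unavoidable. No smoothness or entropy assumption is needed. We deduce polynomial-time rates below $\sqrt T$ for tree ensembles, finite VC classes and shallow networks in fixed dimension. We also obtain a forecaster for piecewise Hölder functions of any order that is within $O(\log T)$ of an oracle knowing both the inputs and the local smoothness.

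## 1 Introduction

In online regression, a learner receives inputs $x_1,x_2,\dots\in\mathcal X$ one at a time. It answers $x_t$ with a prediction $\hat y_t\in[-1,1]$, and a convex loss $\ell_t$ is then revealed. Its regret against a function $f$ is

$$\mathrm{Reg}_T(f)=\sum_{t=1}^T\ell_t(\hat y_t)-\sum_{t=1}^T\ell_t(f(x_t)).\tag{1}$$

Efficient algorithms with optimal nonparametric regret have so far been built one class at a time, from a kernel, a tree or a wavelet basis. Liautaud, Gaillard and Wintenberger (2024) observed that their chaining trees resemble boosting. They asked whether a boosting procedure over *general* weak learners can reach minimax rates.

We answer this question for explicitly given weak learners, against a benchmark more demanding than the worst-case rate. For a class $\mathcal G$ and a *design* $\mathbf x=(x_1,\dots,x_T)$, let

$$V(\mathcal G;\mathbf x)=\inf_{\text{strategies}}\ \sup_{y\in[-1,1]^T}\ \sup_{f\in\mathcal G}\ \sum_{t=1}^T\big[(\hat y_t-y_t)^2-(f(x_t)-y_t)^2\big].\tag{2}$$

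The strategies in (2) see the labels sequentially, but they know $\mathbf x$ beforehand and have unlimited computing power. No regret bound over $\mathcal G$ that depends only on the inputs can be smaller than $V(\mathcal G;\mathbf x)$.

Let $\mathcal F$ be the convex hull of the weak classes. For the square loss, our algorithm runs in polynomial time, knows neither $\mathbf x$ nor $T$, and satisfies

$$\sup_{f\in\mathcal F}\mathrm{Reg}_T(f)\le C\big(1+\log(2N)\log(2K)\,V(\mathcal F;\mathbf x)\big)\qquad\text{for all inputs and labels.}\tag{3}$$

It therefore adapts, up to this factor, to intrinsic dimension, uneven sampling, correlations between weak learners, and any other favourable property of the design.

### 1.1 Related work

#### 1.1.1 Online nonparametric regression

Rakhlin and Sridharan (2014) derived worst-case rates from sequential entropies, with a forecaster that is not efficient in general. Efficient algorithms are known for Hölder classes (Gaillard and Gerchinovitz, 2015; Liautaud et al., 2024) and Besov classes (Liautaud et al., 2025). The last two papers, following Kuzborskij and Cesa-Bianchi (2020), also adapt to local regularity.

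For Euclidean balls, design-dependent bounds follow from the log-determinant analysis of Vovk (2001) and Azoury and Warmuth (2001). For other norms, Foster, Rakhlin and Sridharan (2017) used martingale decoupling to bound regret by the empirical Rademacher complexity. Theirs is the closest earlier result to (3). It does not exploit curvature, so its bound is at least of order $\sqrt T$ once the class contains the constants. Prediction with a known design is studied by Mourtada (2023) and by Raman, Xie and Zhou (2025), among others.

#### 1.1.2 Boosting and regression over dictionaries

Beygelzimer et al. (2015), Hazan and Singh (2021) and Noarov and Roth (2026) compete with a convex hull or span through a black-box weak learner. Their bounds inherit its regret, which is of order $\sqrt T$ on noisy labels. For explicit dictionaries, Gerchinovitz and Yu (2014) studied the minimax regret for the worst dictionary. The sparsity bounds of Gerchinovitz (2013) give faster rates when the competitor has good sparse approximations, but we know of no polynomial-time implementation.

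In the batch setting, Zhang (2013) constructed a near-minimax estimator over $\ell_1$ balls for every design, and Juditsky and Nemirovski (2018) treated intersections of ellipsoids. Li and Siegel (2024) related greedy approximation to the entropy of the convex hull. These methods use the whole design at once and do not address adversarial labels.

| Reference | Class | Square-loss guarantee | Computation |
|---|---|---|---|
| This paper | hull of $N$ weak classes | near-minimax on every design | polynomial |
| This paper | piecewise Hölder | near-minimax for every design and profile | polynomial |
| Rakhlin and Sridharan (2014) | general | worst-case rate | inefficient in general |
| Liautaud et al. (2024, 2025) | Hölder, Besov | worst-case rate on each cell | polynomial |
| Foster et al. (2017) | balls with decoupling | empirical Rademacher complexity | needs a Burkholder function |
| Noarov and Roth (2026) | bounded span | $\sqrt T$, less for small losses | weak-learner oracle |

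*Table 1: Guarantees for adversarial online regression.*

### 1.2 Contributions and outline of the paper

Section 2 introduces a spectral complexity of the design and the boosting algorithm. This complexity bounds the regret of the algorithm from above (Theorem 1) and the value (2) from below (Theorem 2), which gives (3). Section 3 adds adaptivity to the radius, the curvature of the losses and the local regularity of the competitor. Proofs are in the appendices.

The main idea is that the algorithm certifies its own optimality. Whenever its regret is large, the increments of its parameters define a Gaussian prior showing that every learner has large regret on the same design.

## 2 Minimax regret with general weak learners: a boosting approach

**Setting and notations.** The set $\mathcal X$ is arbitrary. The losses are convex on $[-1,1]$, with subgradients $|\ell_t'|\le G$. For $0<\eta\le1/(2G)$, we call them *$\eta$-curved* if

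$$\ell_t(p)-\ell_t(p')\le\ell_t'(p)(p-p')-\tfrac\eta2\,\ell_t'(p)^2(p-p')^2,\qquad p,p'\in[-1,1].\tag{4}$$

The square loss with labels in $[-1,1]$ satisfies (4) with $G=4$ and $\eta=1/8$. A $\mu$-exp-concave loss satisfies it with $\eta=\frac12\min\{\mu,1/(8G)\}$ (Hazan, Agarwal and Kale, 2007, Lemma 3).

We write $|\cdot|$ for the Euclidean norm, $|b|_H^2=b^\top Hb$, and $f(\mathbf x)=(f(x_t))_{t\le T}$. With independent uniform signs $\varepsilon_t$, we set $\mathrm{Rad}(\mathcal G;\mathbf x)=\mathbb E\sup_{f\in\mathcal G}\langle\varepsilon,f(\mathbf x)\rangle$. Constants $c,C$ are absolute unless stated otherwise.

### 2.1 Weak classes and their complexity

**Definition 1 (Weak classes).** For $j\le N$, let $\phi_j:\mathcal X\to\mathbb R^{p_j}$ be a feature map. Let $A_{j1},\dots,A_{jK}$ be matrices such that $\|\theta\|_j=\max_k|A_{jk}\theta|$ is a norm. The $j$-th weak class is

$$\mathcal W_j=\{x\mapsto\langle\theta,\phi_j(x)\rangle:\|\theta\|_j\le1\},$$

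and we assume its functions are bounded by $1$.

A *dictionary* of arbitrary functions $h_1,\dots,h_N:\mathcal X\to[-1,1]$ corresponds to $p_j=K=1$. A tree with trainable leaves, or a chaining tree with bounded node values, has one constraint per coefficient.

For $u=(u_1,\dots,u_N)$ and $\phi=(\phi_1,\dots,\phi_N)$, put $\|u\|=\sum_j\|u_j\|_j$ and $f_u=\langle u,\phi\rangle$. Then $|f_u|\le\|u\|$. The competitors of radius $R$ are

$$\mathcal F_R=\{f_u:\ \|u\|\le R,\ \max_{t\le T}|f_u(x_t)|\le1\}.$$

The second condition is automatic for $R\le1$. In particular, $\mathcal F=\mathcal F_1$ is the convex hull of $\bigcup_j\mathcal W_j$.

**Definition 2 (Spectral complexity).** For a matrix $M$ with singular values $\sigma_i(M)$, let $\Phi(M)=\sum_i\log(1+\sigma_i(M))$. For a finite sequence of parameters $b=(b_s)$ and independent standard Gaussians $\xi_s$, let

$$\gamma(b)=\Big(\mathbb E\Big\|\sum_s\xi_sb_s\Big\|^2\Big)^{1/2},\qquad M_{\mathbf x}(b)=\big(f_{b_s}(x_t)\big)_{t,s}.$$

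The spectral complexity of the design at radius $\rho$ is

$$\Lambda_{\mathbf x}(\rho)=\sup\{\Phi(M_{\mathbf x}(b)):\gamma(b)\le\rho\}.$$

Each row of $M_{\mathbf x}(b)$ has norm at most $\gamma(b)$, so its singular values are at most $\gamma(b)\sqrt T$. The function $\Lambda_{\mathbf x}$ is nondecreasing, and concavity of the logarithm gives

$$\Lambda_{\mathbf x}(s\rho)\le s\Lambda_{\mathbf x}(\rho)\qquad(s\ge1).\tag{5}$$

The algorithm never has to compute $\Lambda_{\mathbf x}$.

### 2.2 First algorithm: online boosting with budgets

The algorithm jointly trains a weight $v_j$ and a weak predictor $\theta_j=u_j/v_j$ for each class. Its iterate $w=(v,u)$ lies in the convex set

$$\mathcal U=\Big\{(v,u):\ v_j\ge\tfrac1N+\|u_j\|_j\ \text{ for all }j,\quad\sum_jv_j=2\Big\}.$$

Each class also has a *budget* $B_{t,j}$, a *price* $\pi_{t,j}$ and a probability vector $(q_{t,jk})_{k\le K}$ on its constraints. With $\mathrm{kl}(a,a')=a\log(a/a')-a+a'$, define $D_t=\sum_jD_{t,j}$ by

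$$D_{t,j}(w,w')=\mathrm{kl}(v_j,v_j')+v_j\sum_kq_{t,jk}|A_{jk}(\theta_j-\theta'_j)|^2 .$$

Then $D_t$ is the Bregman divergence of the convex function $\sum_j\big(v_j\log v_j+\sum_kq_{t,jk}|A_{jk}u_j|^2/v_j\big)$.

**Algorithm 1.** *Input:* $\eta,R>0$. Set $\nu=\log(2N)$ and $\lambda=1/\nu$.

The algorithm runs in epochs, and $t$ counts rounds within the current epoch. Each epoch starts from $u_1=0$, $v_{1,j}=B_{1,j}=2/N$, $q_{1,jk}=1/K$, $\pi_1=0$, $H_0=0$ and $\Delta_0=0$. For $t=1,2,\dots$:

1. Predict $\hat y_t=Rf_{u_t}(x_t)$ and observe $g_t=\ell_t'(\hat y_t)$. Set $z_t=\eta Rg_t\phi(x_t)$ and $H_t=H_{t-1}+z_tz_t^\top$.

2. Receive $x_{t+1}$. Let $\mathcal U_{t+1}=\{w\in\mathcal U:R|f_u(x_{t+1})|\le1\}$ and
$$J_t(w)=\langle z_t,u\rangle+\tfrac12|u-u_t|_{H_t}^2+\lambda\big(D_t(w,w_t)+\langle\pi_t,v\rangle\big).$$
Find an approximate minimizer $w_{t+1}\in\mathcal U_{t+1}$, in the sense that
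$$\langle\nabla J_t(w_{t+1}),w_{t+1}-w\rangle\le\frac{\lambda}{2t^2}\qquad\text{for all }w\in\mathcal U_{t+1}.\tag{6}$$

3. Set $b_t=u_{t+1}-u_t$. For all $j,k$, compute
$$\bar B_{t,j}=\max\{B_{t,j},v_{t+1,j}\},\qquad c_{t,jk}=\frac{|A_{jk}b_{t,j}|^2}{4\bar B_{t,j}^2},\qquad\bar c_{t,j}=\sum_kq_{t,jk}c_{t,jk},$$
$$B_{t+1,j}=\bar B_{t,j}(1+2\bar c_{t,j}),\qquad q_{t+1,jk}=\frac{q_{t,jk}(1+c_{t,jk})+\bar c_{t,j}/K}{1+2\bar c_{t,j}},\qquad\pi_{t+1,j}=1-\frac{B_{t,j}}{\bar B_{t,j}}.\tag{7}$$

4. Set $\Delta_t=\Delta_{t-1}-\langle z_t,b_t\rangle-\frac12|b_t|_{H_t}^2$ and $S_t=\sum_jB_{t+1,j}$. If $\Delta_t>\lambda(\nu+S_t/8)$, double $\lambda$ and start a new epoch whose first input is $x_{t+1}$.

A budget grows when its class moves or when its weight exceeds it. In the second case the class is also charged a price in the next update.

The quadratic term is that of the Online Newton Step (Hazan et al., 2007). Extracting negative regret from record values of the weights goes back to Agarwal et al. (2017). Luo, Wei and Zheng (2018) combined that idea with a Newton step and restarts. Our prices are inspired by the pathwise Doob inequalities of Acciaio et al. (2013). Measuring increments after independent re-randomization, as $\gamma$ does, is the decoupling viewpoint of Foster et al. (2017).

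**First result.** From now on, $\kappa=\log(2N)\log(2K)$.

**Theorem 1.** *For every $T$, design $\mathbf x$, sequence of losses and $f\in\mathcal F_R$, Algorithm 1 satisfies*

$$\sum_{t=1}^T\Big(r_t-\frac{r_t^2}2\Big)\le74\max\big\{1,\,3\Lambda_{\mathbf x}(56\kappa\eta GR)\big\},\qquad r_t=\eta g_t\big(\hat y_t-f(x_t)\big).\tag{8}$$

*In particular, if the losses are $\eta$-curved, then*

$$\mathrm{Reg}_T(f)\le\frac C\eta\big(1+\Lambda_{\mathbf x}(\kappa R)\big).$$

The proof is in Appendix A.

**Minimax optimality on every design.** The same quantity is a lower bound, even for learners who know the design. The proof is in Appendix B.

**Theorem 2.** *For every design,*

$$\Lambda_{\mathbf x}(R)\le\begin{cases}442\,V(\mathcal F_R;\mathbf x)&\text{if }R\le1,\\[2pt]14\sqrt{\log(2T)}\,\log(e+R\sqrt T)\,V(\mathcal F_R;\mathbf x)&\text{for all }R>0.\end{cases}$$

Combining the two theorems with (5) gives our main statement.

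**Corollary 1.** *For $\eta$-curved losses and $R=1$, Algorithm 1 satisfies, on every design,*

$$\sup_{f\in\mathcal F}\mathrm{Reg}_T(f)\le\frac C\eta\big(1+\kappa\,V(\mathcal F;\mathbf x)\big).$$

*For $R>1$, the same holds for $\mathcal F_R$ with an extra factor $\log^{3/2}(2RT)$.*

**Explicit rates.** For a dictionary, let $d_n=\min_E\max_j\operatorname{dist}(h_j(\mathbf x),E)$ be its Kolmogorov width on the design. The minimum is over subspaces $E\subset\mathbb R^T$ of dimension at most $n$.

**Proposition 1.** *(i) If $\Pi$ is the orthogonal projection onto the complement of an $n$-dimensional subspace of $\mathbb R^T$, then*

$$\Lambda_{\mathbf x}(\rho)\le n\log(1+\rho\sqrt T)+2\rho\,\mathbb E\sup_{f\in\mathcal F}\langle\varepsilon,\Pi f(\mathbf x)\rangle.$$

*(ii) If a dictionary has $d_n\le D(n+1)^{-a}$ for all $n\ge0$, where $a>0$, then $\Lambda_{\mathbf x}(\rho)\le C_a(\rho D)^{1/(1+a)}$.*

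**Corollary 2.** *For $\eta$-curved losses and arbitrary inputs, Algorithm 1 has the following regret against the symmetric convex hull of each family. Constants depend on $\eta$, $\mathsf v$, $d$ and $k$.*

| Weak learners | Regret |
|---|---|
| $N$ binary classifiers of VC dimension $\mathsf v\ge1$ | $O\big((T\log^2 2N)^{\mathsf v/(2\mathsf v+1)}\big)$ |
| Indicators of boxes (tree leaves) in $\{1,\dots,m\}^d$ | $O\big(T^{1/3}(\log 2m)^{2(d+1)/3}\big)$ |
| Neurons $\langle\theta,(x,1)/\sqrt2\rangle_+^k$ on the unit ball of $\mathbb R^d$, with $\theta\in\mathbb S^d$ and integer $k\ge1$ | $O\big((T\log^2 2T)^{d/(2d+2k+1)}\big)$ |

In the last row, the algorithm runs on a $1/T$-net of the sphere. All three exponents of $T$ are below $1/2$.

**The dependence on $N$ is necessary.** Ignorance of the design has a cost, and for dictionaries the radius $\kappa\asymp\log N$ in Theorem 1 is sharp.

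**Proposition 2.** *For each $T\ge2$ there is a dictionary of size $N=2^T$ on which every algorithm can be forced to have square-loss regret at least $T$, while every design satisfies*

$$\Lambda_{\mathbf x}(\rho)\le C(\rho^2T)^{1/3},\qquad V(\mathcal F;\mathbf x)\le C(T\log^2T)^{1/3}.$$

*Hence no algorithm guarantees $O(1+\Lambda_{\mathbf x}(\rho))$ with $\rho=o(\log N)$. Likewise, the factor in (3) must be at least $c(\log N/\log\log N)^{2/3}$.*

These three statements are proved in Appendix C.

**Complexity.** Each round solves one convex program with linear and second-order cone constraints. Inverse-polynomial accuracy suffices for (6), as shown at the end of Appendix A. The time per round is therefore polynomial in $t$ and in the description length of the weak classes.

**Infinite dictionaries.** Let $\mathcal W$ be a binary class of Littlestone dimension $D\ge1$. Ben-David, Pál and Shalev-Shwartz (2009) construct at most $(T+1)^D$ online experts such that, on any design, each $h\in\mathcal W$ agrees with one of them. Flip an expert's output whenever it would make its record inconsistent with $\mathcal W$. The output vectors of the experts are then exactly $\{h(\mathbf x):h\in\mathcal W\}$.

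Treating the input history as the input, Corollary 1 applies with $\kappa=O(D\log 2T)$. The Littlestone dimension thus enters only as a multiplier of the known-design regret. This version has running time exponential in $D$.

## 3 Optimal and locally adaptive regret on every design

**Locally adaptive algorithm.** Let $\mathcal I$ be a finite set of models. Model $i$ consists of a region $\mathcal X_i\subset\mathcal X$, a radius $R_i$, and weak classes with hull $\mathcal F^{(i)}$ and constant $\kappa_i$. Let $T_i=\{t\le T:x_t\in\mathcal X_i\}$, let $\mathbf x^{(i)}$ be the corresponding subsequence, and let $\Lambda^{(i)}$ be its spectral complexity for this model.

We aggregate copies of Algorithm 1 as sleeping experts, using the rule of Gaillard, Stoltz and van Erven (2014). This follows the localization scheme of Liautaud et al. (2024), with a grid of learning rates as in van Erven and Koolen (2016).

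**Algorithm 2.** *Input:* $\mathcal I$, $T$ and $G$.

For each $i\in\mathcal I$ and $\eta\in\{2^{-k}/(4G):0\le k\le\lceil\log_2T\rceil\}$, create an expert $e=(i,\eta)$ with weight $W_e=1$. It runs Algorithm 1 with parameters $(\eta,R_i)$ on the rounds in $T_i$, using subgradients at its own predictions $p_{e,t}$. At time $t$:

1. Predict $\hat y_t=\sum_e\eta_eW_ep_{e,t}\big/\sum_e\eta_eW_e$, summing over the experts whose region contains $x_t$. Predict $0$ if there are none.
2. Multiply the weight of each of these experts by $1+\eta_e\ell_t'(\hat y_t)(\hat y_t-p_{e,t})$.

**Second result.**

**Theorem 3.** *Let $\iota=\log(2|\mathcal I|T)$. Simultaneously for all $i\in\mathcal I$ and $f\in\mathcal F^{(i)}_{R_i}$, Algorithm 2 satisfies*

$$\sum_{t\in T_i}\big[\ell_t(\hat y_t)-\ell_t(f(x_t))\big]\le CG\Big(\sqrt{\iota|T_i|}+\kappa_iR_i\,\mathrm{Rad}(\mathcal F^{(i)};\mathbf x^{(i)})\Big).$$

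*If the losses are $\eta$-curved, for an unknown $\eta$, the same sum is also at most $\frac C\eta\big(\iota+\Lambda^{(i)}(\kappa_iR_i)\big)$.*

The proof is in Appendix D. Taking $\mathcal X_i=\mathcal X$ and a dyadic grid of radii removes the need to know the norm of the competitor.

**Adaptivity to local regularities.** For a cube $Q\subset[0,1)^d$ and $\alpha>0$, put $r=\lceil\alpha\rceil-1$. Let $\mathscr C^\alpha(Q,L)$ be the set of $C^r$ functions $f:Q\to[-1,1]$ whose derivatives of order $r$ are $(\alpha-r)$-Hölder with constant $L$.

Fix $0<\alpha_0\le1\le\alpha_1$ and $T\ge2$. A *profile* is a partition of $[0,1)^d$ into dyadic cubes $Q$ of side at least $1/T$, together with exponents $\alpha_Q\in[\alpha_0,\alpha_1]$ and constants $L_Q\in[1/T,T]$. Its class $\mathcal G$ consists of all $f$ with $f|_Q\in\mathscr C^{\alpha_Q}(Q,L_Q)$ for every $Q$.

**Corollary 3.** *For fixed $d,\alpha_0,\alpha_1$, there is an instance of Algorithm 2, with running time polynomial in $T$, such that for every profile and every design,*

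$$\sup_{f\in\mathcal G}\mathrm{Reg}_T(f)\le C\log T\cdot\begin{cases}\eta^{-1}V(\mathcal G;\mathbf x)&\text{for }\eta\text{-curved losses},\\G\,\mathrm{Rad}(\mathcal G;\mathbf x)&\text{for convex losses}.\end{cases}$$

*Here $C$ depends only on $d,\alpha_0,\alpha_1$.*

*Suppose moreover that, for some $m>0$, the design meets $O(2^{im})$ dyadic cubes of side $2^{-i}$ for all $i$. For curved losses and $\alpha\in[\alpha_0,\alpha_1]$, the regret against $\mathscr C^\alpha([0,1)^d,1)$ is then $O(T^{m/(2\alpha+m)}+T^{1-\alpha/m})$ up to logarithmic factors.*

The proof is in Appendix E. Random signs show that $\mathrm{Rad}(\mathcal G;\mathbf x)$ is a lower bound on the minimax regret for the absolute loss. For both the square and the absolute loss, the algorithm is therefore within $O(\log T)$ of a learner who knows the inputs, the partition and every pair $(\alpha_Q,L_Q)$. The local bounds of Liautaud et al. (2024) depend on the design only through the number of points in each cell. Their algorithm is, however, much cheaper per round.

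## 4 Conclusion and perspectives

A single polynomial-time boosting algorithm attains the minimax regret, up to logarithmic factors, for every system of weak classes in Definition 1 and on every design.

The algorithm updates all weak classes jointly and needs their explicit description. We do not prove the same guarantee for the coordinate-wise update suggested by Liautaud et al. (2024), or for a black-box weak learner over an exponentially large dictionary. The best factor in (3) for dictionaries also remains open: it lies between $(\log N/\log\log N)^{2/3}$ and $\log N$.

# APPENDIX

## A Proof of Theorem 1

Write $f=Rf_{u^*}$ with $\|u^*\|\le1$, and choose $v^*$ so that $w^*=(v^*,u^*)\in\mathcal U$. Since $|f|\le1$ on the design, $w^*$ is feasible in every update made up to the receipt of $x_T$. In Steps 1–4 we fix an epoch, consider its first $n\ge1$ updates, and write $S=S_n$.

By induction on (7), each $(q_{t,jk})_k$ is a probability vector with entries at least $1/(2K)$. Also $v_{t,j}\le B_{t,j}\le\bar B_{t,j}\le B_{t+1,j}$ and $\pi_{t,j}\in[0,1]$. Finally, $\|b_{t,j}\|_j\le v_{t,j}+v_{t+1,j}\le2\bar B_{t,j}$, so $c_{t,jk}\in[0,1]$.

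**Step 1: Decomposing the regret.** Let $e_t=u_t-u^*$ and $\zeta_t=z_t+H_tb_t$. Then $r_t=\langle z_t,e_t\rangle$, and

$$\langle H_tb_t,e_{t+1}\rangle=\tfrac12|e_{t+1}|_{H_t}^2-\tfrac12|e_t|_{H_{t-1}}^2-\tfrac12r_t^2+\tfrac12|b_t|_{H_t}^2 .$$

Add $\langle z_t,e_{t+1}\rangle=r_t+\langle z_t,b_t\rangle$ and sum over $t$. After telescoping and dropping $\frac12|e_{n+1}|_{H_n}^2\ge0$, we get

$$\sum_{t\le n}\Big(r_t-\frac{r_t^2}{2}\Big)\le\sum_{t\le n}\langle\zeta_t,e_{t+1}\rangle+\Delta_n.\tag{9}$$

**Step 2: Large budgets make the first term negative.** We claim that

$$\sum_{t\le n}\langle\zeta_t,e_{t+1}\rangle\le\lambda\,(35\nu-S/8).\tag{10}$$

Apply (6) at $w^*$, the three-point identity for Bregman divergences, and $\sum_t1/(2t^2)\le1$. This gives $\lambda^{-1}\sum_{t\le n}\langle\zeta_t,e_{t+1}\rangle\le1+P-\Gamma$, where

$$P=\sum_{t\le n}\big[D_t(w^*,w_t)-D_t(w^*,w_{t+1})+\langle\pi_t,v^*\rangle\big],\qquad\Gamma=\sum_{t\le n}\big[D_t(w_{t+1},w_t)+\langle\pi_t,v_{t+1}\rangle\big].$$

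*Step 2.1: Upper-bounding $P$.* Since $\sum_jv_j^*=2$ and $\|\theta_j^*\|_j\le1$, we have $D_1(w^*,w_1)\le2\log N+2$. By (7),

$$\sum_k(q_{t+1,jk}-q_{t,jk})_+\le\frac{2\bar c_{t,j}}{1+2\bar c_{t,j}}\le\log\frac{B_{t+1,j}}{\bar B_{t,j}},\qquad\pi_{t+1,j}\le\log\frac{\bar B_{t,j}}{B_{t,j}}.$$

Because $|A_{jk}(\theta_j^*-\theta_{t+1,j})|^2\le4$, the first inequality implies

$$D_{t+1}(w^*,w_{t+1})-D_t(w^*,w_{t+1})\le4\sum_jv_j^*\log\frac{B_{t+1,j}}{\bar B_{t,j}}.$$

Summing over $t$ and using $B_{n+1,j}\le S$ yields

$$P\le2\log N+2+4\sum_jv_j^*\log\frac{B_{n+1,j}}{B_{1,j}}\le10\log N+2+8\log\frac S2 .$$

*Step 2.2: Lower-bounding $\Gamma$.* Fix $j$ and omit it from the subscripts of $v,\theta,b,A,B$. We have

$$b_t=v_{t+1}(\theta_{t+1}-\theta_t)+(v_{t+1}-v_t)\theta_t,\qquad\mathrm{kl}(v_{t+1},v_t)\ge\frac{(v_{t+1}-v_t)^2}{2\bar B_t}.$$

Since $|A_k\theta_t|\le1$, it follows that

$$|A_kb_t|^2\le2\bar B_tv_{t+1}|A_k(\theta_{t+1}-\theta_t)|^2+4\bar B_t\,\mathrm{kl}(v_{t+1},v_t).$$

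Averaging over $k$ with the weights $q_{t,jk}$ gives $\bar B_{t,j}\bar c_{t,j}\le D_{t,j}(w_{t+1},w_t)$. Hence

$$\sum_{t\le n}\sum_j(B_{t+1,j}-\bar B_{t,j})\le2\Gamma.\tag{11}$$

Next, for $\pi\in[0,1]$ and $v>0$,

$$\min_{a>0}\{\pi a+\mathrm{kl}(a,v)\}=v(1-e^{-\pi})\ge\pi v/2 .$$

Therefore $\sum_{t\le n}\langle\pi_t,v_t\rangle\le2\Gamma$. The prices are defined so that $\pi_{t+1,j}v_{t+1,j}=\bar B_{t,j}-B_{t,j}$. Also $\sum_j(\bar B_{n,j}-B_{n,j})\le\sum_jv_{n+1,j}=2$. Thus

$$\sum_{t\le n}\sum_j(\bar B_{t,j}-B_{t,j})\le2\Gamma+2.\tag{12}$$

Adding (11) and (12), and using $\sum_jB_{1,j}=2$, gives $\Gamma\ge S/4-1$.

The function $8\log(S/2)-S/8$ is maximal at $S=64$, where it is less than $20$. So $1+P-\Gamma\le10\log N+24-S/8\le35\nu-S/8$, which proves (10).

**Step 3: The budgets control the increments.** We claim that

$$\gamma(b_1,\dots,b_n)\le7S\log(2K).\tag{13}$$

Fix $j,k$ and omit $j$ again. Let $m_t=\log(1/q_{t,k})\in[0,\log2K]$. By (7), $\log(1+c_{t,k})\le2\bar c_t+m_t-m_{t+1}$. We multiply this by $\bar B_t^2$ and sum the two parts separately.

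The intervals $[\bar B_t,B_{t+1}]$ have disjoint interiors, so

$$\sum_{t\le n}2\bar B_t^2\bar c_t=\sum_{t\le n}\bar B_t(B_{t+1}-\bar B_t)\le\tfrac12B_{n+1}^2 .$$

Since $\bar B_t$ is nondecreasing, summation by parts gives $\sum_{t\le n}\bar B_t^2(m_t-m_{t+1})\le B_{n+1}^2\log2K$. Using $c\le\log(1+c)/\log2$ on $[0,1]$, we obtain

$$\sum_{t\le n}|A_kb_t|^2=4\sum_{t\le n}\bar B_t^2c_{t,k}\le12B_{n+1}^2\log2K=:s^2 .$$

The centered Gaussian vector $Y_k=A_k\sum_t\xi_tb_t$ thus satisfies $\mathbb E|Y_k|^2\le s^2$. Diagonalizing its covariance and using convexity gives $\mathbb Ee^{|Y_k|^2/(4s^2)}\le\mathbb Ee^{\xi_1^2/4}=\sqrt2$. By Jensen's inequality,

$$\mathbb E\max_k|Y_k|^2\le4s^2\log2K\le\big(7B_{n+1}\log2K\big)^2 .$$

Minkowski's inequality over $j$ proves (13).

**Step 4: Upper-bounding $\Delta_n$.** We use the following matrix inequality.

**Lemma 1.** *Every real square matrix $M$ satisfies*

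$$\sum_sM_{ss}-\frac12\sum_{t\le s}M_{ts}^2\le\frac32\Phi(M).$$

*Proof.* Let $M=\sum_i\sigma_ip_io_i^\top$ be a singular value decomposition with $\sigma_i>0$, and put $\tau_i=\sigma_i/(1+\sigma_i)$. Define vectors indexed by $i$:

$$a_t=\big(\sigma_i\tau_i^{-1/2}p_i(t)\big)_i,\qquad\beta_s=\big(\tau_i^{1/2}o_i(s)\big)_i .$$

Then $M_{ts}=\langle a_t,\beta_s\rangle$. With $\Sigma_s=I+\sum_{t\le s}a_ta_t^\top$, for each $s$ we have

$$\begin{aligned}M_{ss}-\frac12\sum_{t:\,t\le s}M_{ts}^2&=\langle a_s,\beta_s\rangle-\tfrac12|\beta_s|_{\Sigma_s}^2+\tfrac12|\beta_s|^2\\&\le\tfrac12a_s^\top\Sigma_s^{-1}a_s+\tfrac12|\beta_s|^2\le\frac12\log\frac{\det\Sigma_s}{\det\Sigma_{s-1}}+\tfrac12|\beta_s|^2 .\end{aligned}$$

The last matrix $\Sigma_s$ is diagonal, with entries $1+\sigma_i+\sigma_i^2\le(1+\sigma_i)^2$. Moreover, $\sum_s|\beta_s|^2=\sum_i\tau_i\le\Phi(M)$. Summing over $s$ proves the lemma. ∎

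For $M=(-\langle z_t,b_s\rangle)_{t,s\le n}$, the left side of Lemma 1 equals $\Delta_n$. This matrix is obtained from $M_{\mathbf x}(b)$ by deleting rows and multiplying the remaining ones by numbers of modulus at most $\rho=\eta GR$. Hence $\Phi(M)\le\Phi(M_{\mathbf x}(\rho b))$. By (13) and (5),

$$\Delta_n\le\frac32\Lambda_{\mathbf x}(7\rho S\log2K)\le\frac32\Big(1+\frac S{8\nu}\Big)\Lambda_{\mathbf x}(56\kappa\rho).\tag{14}$$

**Step 5: Conclusion.** If an epoch ends with a restart, then $\Delta_n>\lambda\nu(1+S/(8\nu))$. By (14), this forces $\lambda\nu<\frac32\Lambda_{\mathbf x}(56\kappa\rho)$. Every value of $\lambda$ used up to time $T$ therefore satisfies

$$1\le\lambda\nu\le\max\{1,3\Lambda_{\mathbf x}(56\kappa\rho)\}.$$

Consider an epoch, complete or not, that contains $n+1$ of the rounds $1,\dots,T$. If $n\ge1$, no restart occurred at its $n$-th update. By (9) and (10), its first $n$ rounds then contribute at most $36\lambda\nu$ to the left side of (8). Its last round contributes at most $\max_r(r-r^2/2)=1/2\le\lambda\nu$.

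Summing $37\lambda\nu$ over the doubling values of $\lambda$ proves (8). The regret bound follows from (4), (5) and $\eta G\le1/2$. ∎

**Accuracy needed in (6).** Parametrize a segment between two feasible points by $[0,1]$. Since $v_j\ge1/N$, the second derivative of $J_t$ along it is at most $\Theta=4t\rho^2+36\lambda N$. If a feasible point minimizes $J_t$ within $\delta$, the left side of (6) is consequently at most $\delta/s+s\Theta/2$ for every $s\in(0,1]$. Taking $s=\sqrt\delta$ shows that an inverse-polynomial $\delta$ suffices. The ellipsoid method reaches this accuracy in polynomial time.

## B Proof of Theorem 2

Fix $b$ with $\gamma(b)\le R$. Write $U(\xi)=\sum_s\xi_sb_s$, and let $M=M_{\mathbf x}(b)=\sum_i\sigma_ip_io_i^\top$ be a singular value decomposition with $\sigma_i>0$. Abbreviate $V=V(\mathcal F_R;\mathbf x)$. The case $R\le1$ reduces to $R=1$ on replacing $\phi$ by $R\phi$.

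We use two randomized adversaries. The first uses random signs, as in Rakhlin and Sridharan (2014). The second uses the van Trees argument, applied to online linear regression by Gaillard et al. (2019).

**Step 1: Small singular values.** Let $O=\sum_i\min\{1,1/\sigma_i\}\,o_ip_i^\top$ and $P=MO$. Then $O$ is a contraction, $0\preceq P\preceq I$, and $s:=\operatorname{tr}P=\sum_i\min\{\sigma_i,1\}$.

Take the labels to be independent signs $\varepsilon$, and let $u=U(O\varepsilon)$. Then $f_u(\mathbf x)=P\varepsilon$. Let $\xi'$ be a standard Gaussian vector in $\mathbb R^T$. Two applications of Jensen's inequality give

$$\mathbb E\|u\|^2\le\frac\pi2\,\mathbb E\|U(O\xi')\|^2\le\frac\pi2\gamma(b)^2.\tag{15}$$

The second inequality holds because a standard Gaussian vector can be written as $O\xi'$ plus an independent centered Gaussian.

Let $\Omega=\{\|u\|\le\tau R,\ \|P\varepsilon\|_\infty\le\tau\}$. We choose $\tau$ so that $\mathbb P(\Omega^c)\le1/12$.

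- If $R=1$, take $\tau=5$. The first condition implies the second, and Markov's inequality gives $\mathbb P(\Omega^c)\le\pi/50$.
- In general, take $\tau=7\sqrt{\log2T}$. The rows of $P$ have norm at most $1$, so the inequalities of Markov and Hoeffding give $\mathbb P(\Omega^c)\le\pi/(2\tau^2)+2Te^{-\tau^2/2}\le1/12$.

The variable $Z=\varepsilon^\top P\varepsilon\ge0$ satisfies $\mathbb EZ=s$ and $\mathbb EZ^2\le s^2+2\operatorname{tr}P^2\le3s^2$. By Cauchy–Schwarz, $\mathbb E[Z\mathbf 1_\Omega]\ge s/2$.

Use the competitor $f_{u/\tau}\in\mathcal F_R$ on $\Omega$, and $0$ otherwise. Since $|P\varepsilon|^2\le Z$, its loss on $\Omega$ is

$$T-2Z/\tau+|P\varepsilon|^2/\tau^2\le T-Z/\tau .$$

Every learner has expected loss at least $T$. Therefore

$$\sum_i\min\{\sigma_i,1\}\le2\tau V.\tag{16}$$

As $\sigma_i\le R\sqrt T$, we have $\log(1+\sigma_i)\le\min\{\sigma_i,1\}\log(e+R\sqrt T)$. This proves the second bound of the theorem.

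**Step 2: Large singular values.** Let $R=1$. For any linear functional $\psi$ of norm one, $\sum_s\psi(b_s)^2\le\gamma(b)^2\le1$. So $\xi\mapsto\|U(\xi)\|$ is $1$-Lipschitz. The same is true of

$$\chi(\xi)=\min\{1,(3-\|U(\xi)\|)_+\}.$$

Let $\varphi$ be the standard Gaussian density, and draw $\xi$ with density proportional to $\chi^2\varphi$. By Markov's inequality, $\int\chi^2\varphi\ge3/4$. The Fisher information of this prior in a direction $e$ is thus

$$\frac{\int\big(2\partial_e\chi-\chi\langle e,\xi\rangle\big)^2\varphi}{\int\chi^2\varphi}\le\frac43\big(2|e|+|e|\big)^2=12|e|^2 .$$

Let $\mu_t$ be the $t$-th row of $M$. On the support of the prior, $f_{U(\xi)/6}$ belongs to $\mathcal F$, and its values $m_t=\langle\mu_t,\xi\rangle/6$ lie in $[-\frac12,\frac12]$. Given $\xi$, draw independent labels $y_t\in\{-1,1\}$ with means $m_t$. The expected regret against this competitor is $\sum_t\mathbb E(\hat y_t-m_t)^2$.

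Put $\Sigma_t=I+\sum_{s\le t}\mu_s\mu_s^\top$. Let $\Xi$ be the derivative, in $\xi$ and in direction $e$, of the log joint density of $(\xi,y_1,\dots,y_{t-1})$. The label scores are conditionally independent and centered, so

$$\mathbb E\,\Xi^2\le12|e|^2+\sum_{s<t}\mathbb E\frac{\langle\mu_s,e\rangle^2}{36(1-m_s^2)}\le12|e|_{\Sigma_{t-1}}^2 .$$

The joint density is locally Lipschitz in $\xi$ and has Gaussian decay. Integration by parts therefore gives $\mathbb E[(\hat y_t-m_t)\Xi]=\langle\mu_t,e\rangle/6$. Choose $e=\Sigma_{t-1}^{-1}\mu_t$. By Cauchy–Schwarz,

$$\mathbb E(\hat y_t-m_t)^2\ge\frac{\mu_t^\top\Sigma_{t-1}^{-1}\mu_t}{432}\ge\frac1{432}\log\frac{\det\Sigma_t}{\det\Sigma_{t-1}} .$$

Summing over $t$ gives $\sum_i\log(1+\sigma_i^2)\le432V$.

**Step 3: Conclusion.** For all $\sigma\ge0$, $\log(1+\sigma)\le\min\{\sigma,1\}+\log(1+\sigma^2)$. Step 2 and (16) with $\tau=5$ give $\Phi(M)\le442V$. Take the supremum over $b$. ∎

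## C Proofs of Proposition 1, Corollary 2 and Proposition 2

**Proof of Proposition 1.** Let $\gamma(b)\le\rho$ and $M=M_{\mathbf x}(b)$, with singular values in decreasing order. Write $\|\cdot\|_*$ for the nuclear norm. Since $M-\Pi M$ has rank at most $n$,

$$\sum_{i>n}\sigma_i(M)\le\|\Pi M\|_* .$$

(i) There is a contraction $O$ with $\|\Pi M\|_*=\operatorname{tr}(\Pi MO)$. With $U$ as in Appendix B,

$$\|\Pi M\|_*=\mathbb E\langle\varepsilon,\Pi MO\varepsilon\rangle\le\mathbb E\Big[\|U(O\varepsilon)\|\sup_{f\in\mathcal F}\langle\varepsilon,\Pi f(\mathbf x)\rangle\Big].$$

In any normed space, the $L^2$ norm of a Rademacher sum is at most $\sqrt2$ times its $L^1$ norm (Latała and Oleszkiewicz, 1994). Together with Cauchy–Schwarz and (15), this bounds the right side by $\sqrt\pi\,\rho\,\mathbb E\sup_f\langle\varepsilon,\Pi f(\mathbf x)\rangle$. The first $n$ singular values contribute at most $n\log(1+\rho\sqrt T)$ to $\Phi(M)$.

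(ii) Choose a subspace attaining $d_n$. The matrix $\Pi M$ is a sum of $N$ matrices of rank at most one, so

$$\|\Pi M\|_*\le d_n\sum_j\Big(\sum_sb_{s,j}^2\Big)^{1/2}=d_n\sqrt{\pi/2}\;\mathbb E\|U(\xi)\|\le2\rho d_n .$$

Hence $\sigma_{2n+2}\le\sigma_{2n+1}\le2\rho d_n/(n+1)$ for all $n\ge0$. It follows that

$$\Phi(M)\le2\int_0^\infty\log(1+2\rho Ds^{-1-a})\,ds=C_a(\rho D)^{1/(1+a)}.\qquad∎$$

**Proof of Corollary 2.** By Theorem 1 and Proposition 1(ii), it suffices to bound the widths.

We use Haussler's packing lemma (Haussler, 1995; Matoušek, 1999, Chapter 5). Suppose a family of sets has $O(n^p)$ traces on every set of $n$ points. Then, under any probability measure, it contains $O(\delta^{-p})$ members such that every set of the family differs from one of them on measure at most $\delta$.

*VC classes.* Apply the lemma to the empirical measure with $p=\mathsf v$, and take the span of the selected classifiers. This gives $d_n\le C_{\mathsf v}\sqrt T(n+1)^{-1/(2\mathsf v)}$.

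*Boxes.* Round $m$ up to a power of two and put $\Upsilon=(1+\log_2m)^d$. Each point lies in $\Upsilon$ dyadic boxes. So at most $n$ dyadic boxes contain more than $T\Upsilon/(n+1)$ design points, and we take the span of their indicators. Every box is a disjoint union of at most $2^d\Upsilon$ dyadic boxes. Thus $d_n^2\le2^d\Upsilon^2T/(n+1)$, while $N\le m^{2d}$.

*Neurons.* A $1/T$-net of $\mathbb S^d$ has $O(T^d)$ elements and changes the competitor's total loss by at most $kG$. Put $\bar x=(x,1)/\sqrt2$. Apply the packing lemma with $p=d$ to the half-spaces $\{\langle\theta,\cdot\rangle>0\}$. As the measure, take the average of the empirical measure of the $\bar x_t$ and the uniform measure on $\mathbb S^d$.

We obtain $O(\delta^{-d})$ centers. Each $\theta$ has a center $\theta_0$ with $|\theta-\theta_0|\le2\pi\delta$, whose half-space disagrees with that of $\theta$ on at most $2\delta T$ design points. At those points, $|\langle\theta,\bar x_t\rangle|\le2\pi\delta$. The value vector of the neuron is therefore within $(2\pi\delta)^k\sqrt{2\delta T}$ of

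$$\big(\mathbf 1\{\langle\theta_0,\bar x_t\rangle>0\}\,\langle\theta,\bar x_t\rangle^k\big)_{t\le T}.$$

For each center, these vectors span a space of dimension bounded in terms of $d$ and $k$. Hence $d_n\le C_{d,k}\sqrt T(n+1)^{-(2k+1)/(2d)}$. This is the empirical version of the width bound of Siegel and Xu (2024). ∎

**Proof of Proposition 2.** On $\mathcal X=\{1,\dots,N\}$, let $h_j(x)=1$ if $x\ge j$ and $h_j(x)=-1$ otherwise. The adversary runs the classical binary search. It chooses $x_t$ to halve the set of consistent thresholds, then picks $y_t\in\{-1,1\}$ with $y_t\hat y_t\le0$. The learner loses at least $T$, and one threshold has loss zero.

Thresholds have VC dimension one, so $d_n\le C\sqrt{T/(n+1)}$. Proposition 1(ii) gives the bound on $\Lambda_{\mathbf x}$.

A learner who knows $\mathbf x$ needs only the at most $T+1$ thresholds that are distinct on $\mathbf x$. Applying Theorem 1 to this smaller dictionary gives the bound on $V$. The last two claims follow from $T=\log_2N$. ∎

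## D Proof of Theorem 3

**Step 1: Aggregation.** Let $s_{e,t}=\eta_e\ell_t'(\hat y_t)(\hat y_t-p_{e,t})$ when expert $e$ is active. Then $|s_{e,t}|\le1/2$. By the choice of $\hat y_t$, the total weight is constant, and it is at most $2|\mathcal I|T$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, every expert $e=(i,\eta_e)$ satisfies

$$\sum_{t\in T_i}(s_{e,t}-s_{e,t}^2)\le\iota.\tag{17}$$

**Step 2: Curved losses.** If $\eta<1/(2GT)$, the trivial bound $2GT\le1/\eta$ suffices. Otherwise the grid contains some $\eta_e\in[\eta/4,\eta/2]$. By (4),

$$\eta_e\big(\ell_t(\hat y_t)-\ell_t(p_{e,t})\big)\le s_{e,t}-s_{e,t}^2 .$$

By (17), the regret to expert $e$ is at most $4\iota/\eta$. The losses are also $\eta_e$-curved, so Theorem 1 bounds the regret of that expert as required.

**Step 3: Convex losses.** Proposition 1(i) with $n=0$ gives $\Lambda^{(i)}(\rho)\le2\rho\,\mathrm{Rad}(\mathcal F^{(i)};\mathbf x^{(i)})$. By convexity, (8) and (17), for every $\eta_e$ in the grid the regret on $T_i$ is at most

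$$\frac{\iota+C}{\eta_e}+6\eta_eG^2|T_i|+CG\kappa_iR_i\,\mathrm{Rad}(\mathcal F^{(i)};\mathbf x^{(i)}).$$

If $|T_i|\ge16\iota$, choose $\eta_e$ within a factor two of $G^{-1}\sqrt{\iota/|T_i|}$. Otherwise use the trivial bound $2G|T_i|\le8G\sqrt{\iota|T_i|}$. ∎

## E Proof of Corollary 3

In this appendix, constants may depend on $d,\alpha_0,\alpha_1$.

**Step 1: A Hölder ball as one weak class.** Let $h$ be the largest power of two not exceeding $T^{-2/\alpha_0}/(\alpha_1+1)$. Fix an admissible triple $(Q,\alpha,L)$, and put a grid of mesh $h$ on $Q$. A parameter $\theta=(P_a)_a$ assigns a polynomial of degree at most $r$ to each grid point $a$. Define

$$\|\theta\|=\max\Big\{\max_a|P_a(a)|,\ \max_{a\ne a',\,|\mu|\le r}\frac{|\partial^\mu(P_a-P_{a'})(a)|}{L|a-a'|^{\alpha-|\mu|}}\Big\}.$$

Let $f_\theta(x)=P_a(a)$, where $a$ is a nearest grid point to $x$. This is a weak class with $N=1$ and $K$ polynomial in $T$, so $\kappa\le C\log T$. It has the following two properties.

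(a) *Each $f\in\mathscr C^\alpha(Q,L)$ is uniformly within $C/T$ of some $f_\theta$ with $\|\theta\|\le C$ and $|f_\theta|\le1$.*

Take $P_a$ to be the Taylor polynomial of $f$ at $a$. Taylor's theorem gives $\|\theta\|\le C$. If $\alpha\le1$, the error is at most $CLh^\alpha\le C/T$. If $\alpha>1$, let $s$ be the side of $Q$. Every Taylor polynomial of $f$ is bounded by $1+CLs^\alpha$ on $Q$. Equivalence of norms on polynomials gives $|\nabla f|\le C(1+Ls^\alpha)/s\le CT$, so the error is at most $CTh\le C/T$.

(b) *If $\|\theta\|\le c$, then $f_\theta$ is uniformly within $C/T$ of some $f\in\mathscr C^\alpha(Q,L)$.*

Whitney's extension theorem gives a function $f$ with Taylor polynomials $P_a$ whose derivatives of order $r$ have Hölder constant at most $CL\|\theta\|$. (Apply Stein, 1970, Chapter VI, Theorem 4, after subtracting one of the $P_a$.) Each point of $Q$ lies within $Ch$ of a block of $(r+1)^d$ adjacent grid points. Near that block, $f$ is within $CLh^\alpha\|\theta\|$ of a polynomial of degree at most $r$, and such a polynomial is controlled by its values on the block. Hence $|f|\le C\|\theta\|$ on $Q$. For small enough $c\le1$, we get $f\in\mathscr C^\alpha(Q,L)$, and the error estimate of (a) applies.

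**Step 2: The models.** Round $\alpha$ up to a multiple of $1/\lceil\log_2T\rceil$, and round $L$ up to a power of two. This preserves $r$. It changes the norm by a bounded factor, because $h\le|a-a'|\le\sqrt d$ and $\log(1/h)\le C\log T$. So (a) and (b) also hold, for the original Hölder class, with the rounded norm.

Use one model for each dyadic cube of side at least $1/T$ and each rounded pair. Its radius is the constant in (a). The number of models and the size of each are polynomial in $T$.

**Step 3: Regret on one cube.** Let $Q$ be a cube of the profile visited $n_Q\ge1$ times, with inputs $\mathbf x_Q$. Write $\mathscr C_Q=\mathscr C^{\alpha_Q}(Q,L_Q)$, and let $i$ be its model.

For curved losses, property (a), Theorem 3 and (5) bound the regret on $Q$ by $C\eta^{-1}\log T\,(1+\Lambda^{(i)}(c))$. Theorem 2 and property (b) give

$$\Lambda^{(i)}(c)\le442\,V(\mathcal F^{(i)}_c;\mathbf x_Q)\le C\big(1+V(\mathscr C_Q;\mathbf x_Q)\big).$$

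The class $\mathscr C_Q$ contains the constants in $[-1,1]$. Theorem 2 applied to them gives $V(\mathscr C_Q;\mathbf x_Q)\ge(\log2)/442$, which absorbs the additive terms. The regret on $Q$ is thus at most $C\eta^{-1}\log T\cdot V(\mathscr C_Q;\mathbf x_Q)$.

For convex losses, property (b) gives $\mathrm{Rad}(\mathcal F^{(i)};\mathbf x_Q)\le C(1+\mathrm{Rad}(\mathscr C_Q;\mathbf x_Q))$. The constants give $\mathrm{Rad}(\mathscr C_Q;\mathbf x_Q)\ge\sqrt{n_Q/2}$. By (a) and Theorem 3, the regret on $Q$ is at most $CG\log T\cdot\mathrm{Rad}(\mathscr C_Q;\mathbf x_Q)$.

**Step 4: Summing over the partition.** The class $\mathcal G$ is a product over cubes, so its Rademacher complexity is the sum of the local ones. Also $V(\mathcal G;\mathbf x)\ge\sum_QV(\mathscr C_Q;\mathbf x_Q)$, because the adversary can follow a near-optimal strategy separately in each cube. This proves the first claim.

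**Step 5: Intrinsic dimension.** For $f\in\mathscr C^\alpha([0,1)^d,1)$, let $f_i$ be its piecewise Taylor approximation on dyadic cubes of side $2^{-i}$. Then $\|f-f_i\|_\infty\le C2^{-i\alpha}$. The vectors $f_i(\mathbf x)$ lie in nested subspaces $E_i$ of dimension $O(2^{im})$.

Choose $i_0\le i_1$ with $2^{i_0}\asymp T^{1/(2\alpha+m)}$ and $2^{i_1}\asymp T^{1/m}$. Let $\Pi$ project onto $E_{i_0}^\perp$. Each increment $\Pi(f_{i+1}-f_i)(\mathbf x)$ lies in $\Pi E_{i+1}$ and has norm at most $C\sqrt T\,2^{-i\alpha}$. Therefore

$$\mathbb E\sup_f\langle\varepsilon,\Pi f(\mathbf x)\rangle=O\Big(\sqrt T\sum_{i=i_0}^{i_1}2^{i(m/2-\alpha)}+T2^{-i_1\alpha}\Big)=O\big((T^{m/(2\alpha+m)}+T^{1-\alpha/m})\log T\big).$$

Property (b) transfers this estimate to the weak class. Since $\dim E_{i_0}=O(T^{m/(2\alpha+m)})$, Proposition 1(i), Theorem 3 and property (a) give the stated rate. ∎
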